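\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bK{\mathbb{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\cR{\mathcal{R}}
\newcommand\cM{\mathcal{M}}
\newcommand\hL{\hat{\mathcal{L}}}

\begin{document}

\title[Parabolic equations on arbitrary open sets]
{The admissible weights in the Sobolev regularity theory of parabolic equations with measurable coefficients on arbitrary open sets}
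\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights for which the Dirichlet problem for a second order parabolic equation, with coefficients measurable in time, satisfies the maximal $L_p$-estimate of Krylov type. The open set and the weight are arbitrary. The estimate holds if and only if the weight is locally of Muckenhoupt class, the open set admits Hardy's inequality, and the Green's function with a single pole satisfies two integrability conditions. For every such weight we obtain unique solvability and regularity of any order, also for stochastic equations. When the complement has positive density, we compute the exact interval of admissible powers of the distance to the boundary from the $L_q$-dimensions of the caloric measure.
\end{abstract}

\maketitle

\section{Introduction}

The derivatives of a solution to the Dirichlet problem can be very singular near a rough boundary. For stochastic partial differential equations (SPDEs) this happens even near a flat one \cite{KL}. The usual remedy is to measure the derivatives with a weight, and the first question in any such theory is which weights may be used.

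We answer this question for the equation
\begin{equation}\label{eqn}
u_t=\cL u+f:=\sum_{i,j=1}^d a^{ij}(t)u_{x^ix^j}+f
\end{equation}
with zero boundary condition on an arbitrary open set $\cO\subsetneq\bR^d$. The coefficients are uniformly parabolic and only measurable. Put $\rho(x):=d(x,\partial\cO)$ and let $1<p<\infty$. The estimate in question is
\begin{equation}\label{main est}
\int_{\bR}\int_{\cO}\big(|u|^p+|\rho u_x|^p+|\rho^2u_{xx}|^p\big)\,w\rho^{-2}\,dxdt
\le N_0\int_{\bR}\int_{\cO}|\rho^2f|^p\,w\rho^{-2}\,dxdt .
\end{equation}
The factor $\rho^{-2}$ is a normalization which makes $w^{1-p'}$ the dual weight. For $w=\rho^{\Theta-d-p+2}$, \eqref{main est} takes the familiar form
\begin{equation}\label{power est}
\int_{\bR}\int_{\cO}\big(|\rho^{-1}u|^p+|u_x|^p+|\rho u_{xx}|^p\big)\rho^{\Theta-d}\,dxdt
\le N_0\int_{\bR}\int_{\cO}|\rho f|^p\rho^{\Theta-d}\,dxdt .
\end{equation}
We prove that \eqref{main est} holds if and only if the following three conditions hold.
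\begin{itemize}
\item[(a)] $w$ satisfies the $A_p$ condition on the balls $B_r(x)$ with $r\le\rho(x)/2$.
\item[(b)] $\cO$ admits Hardy's inequality
\begin{equation}\label{hardy}
\int_{\cO}\varphi^2\rho^{-2}dx\le C_0\int_{\cO}|\nabla\varphi|^2dx,\qquad \varphi\in C_c^\infty(\cO).
\end{equation}
\item[(c)] Away from its pole, the Green's function is integrable against $w$ to some power below $p$, with a scale invariant bound that is uniform in the pole. The adjoint Green's function has the same property for $w^{1-p'}$ and $p'$.
\end{itemize}
Thus, apart from (a) and (b), it suffices to test the equation on point sources.

Let us recall what was known. Estimate \eqref{power est} holds for $d-1<\Theta<d-1+p$ on half spaces \cite{Kry} and on $C^1$ domains \cite{KK}; see \cite{LLRV} for recent work on $C^{1,\lambda}$ domains. It can fail on Lipschitz domains, as does the $W^1_p$ estimate for the Poisson equation \cite{JK}. For cones with $C^2$ cross section, Kim, Lee and Seo \cite{KLS} proved \eqref{main est} with $w=|x|^{\theta-\Theta}\rho^{\Theta-d-p+2}$, where $\Theta$ is as above and $\theta$ is restricted by the critical exponents of Kozlov and Nazarov \cite{KN}. Stochastic counterparts are in \cite{CL,KLS2}. The paper \cite{KLS} raises the question of an estimate on Lipschitz domains that contains the $C^1$ theory, and it is our starting point.

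The most general results known to us are due to Kim \cite{Kim} and Seo \cite{Seo1,Seo2}, and both authors assume \eqref{hardy}. Seo shows that $w=\psi^\sigma$, $1-p<\sigma<1$, is admissible for the heat equation if $\psi>0$ is superharmonic and satisfies a Harnack inequality. For \eqref{eqn} he requires $\psi$ to be a supersolution of every constant coefficient operator in the ellipticity class. In particular, \eqref{hardy} makes $w=1$ admissible for every $\cL$ and $p$. Barton, Mayboroda and Pacati \cite{BMP} obtain ranges of power weights for elliptic equations in domains with Ahlfors regular boundary. All of these are sufficient conditions for particular families of weights. The closest necessary and sufficient conditions that we know are elliptic and unweighted: Shen's reverse H\"older criterion on Lipschitz domains \cite{Shen}, and Hedenmalm's work \cite{Hed} on simply connected planar domains.

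Our criterion has the following consequences. First, Hardy's inequality is necessary for any weighted theory of this type, whatever $p$, $w$ and $\cL$ are. Second, if the complement of $\cO$ has positive density, then \eqref{power est} holds if and only if
$$
d-1+(p-1)\kappa_p(\hL)<\Theta<d-1+p-\kappa_{p'}(\cL).
$$
Here $d+1-\kappa_q$ is the $L_q$-dimension of the caloric measure and $\hL$ is the time reversal of $\cL$. Third, above any Lipschitz graph and for all time-measurable coefficients, the right endpoint is exactly $d-1+p$ once $p$ is large.

The proof has three steps.
\begin{itemize}
\item[-] We use Krylov's localization \cite{Kry} to reduce \eqref{main est} to an estimate of $u$ alone, and we replace $w$ by its local averages.
\item[-] We show by the Feynman--Kac formula that this estimate improves itself in $p$. This yields (c). The logarithmic test function of Nash and Moser yields (b).
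\item[-] For the converse, no pointwise description of the Green's function and no boundary Harnack principle is available. Instead we sort the paths of the underlying diffusion by their largest distance from the boundary. Below a fixed distance, (b) kills the paths exponentially fast, so different sources hardly interact and (c) controls their sum. A hole-filling argument then gives geometric decay between different distances, and the pieces can be summed.
\end{itemize}
Testing conditions for positive operators go back to Sawyer \cite{Saw}. The splitting in the last step is modelled on the Wiener--Hopf factorization of a random walk at its maximum, and on Haagerup's inequality \cite{Haa} for free groups. We do not treat SPDEs with gradient noise.

Section \ref{sec main} contains the statements. The estimate of $u$ is studied in Section \ref{sec key}, and derivatives and general weights in Section \ref{sec der}. The two main theorems are proved in Section \ref{sec proof}, and the applications in Section \ref{sec app}.

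\vspace{2mm}
\noindent\textbf{Notation}
\begin{itemize}
\item $z=(t,x)$ and $z'=(s,y)$ are points of $\bR^{1+d}$, and $p':=p/(p-1)$.
\item $Q_r(z):=(t-r^2,t+r^2)\times B_r(x)$, and $B(x):=B_{\rho(x)/4}(x)$.
\item $\cQ:=\bR\times\cO$ and $dm:=\rho^{-2}(x)\,dxdt$.
\item $L_{p,w}$ is the space with the norm $\|f\|_{p,w}:=(\int_{\cQ}|f|^pw\,dm)^{1/p}$.
\item $(f)_E$ is the average of $f$ over $E$ for the Lebesgue measure.
\item $N$ and $c$ are positive constants that may change from line to line. We write $A\sim B$ if $N^{-1}A\le B\le NA$.
\end{itemize}

\section{The main results on open sets}\label{sec main}

Throughout, $\cO\subsetneq\bR^d$ is nonempty and open. The matrix $a(t)=(a^{ij}(t))$, $t\in\bR$, is symmetric and measurable, and
$$
\nu_1|\xi|^2\le a(t)\xi\cdot\xi\le\nu_2|\xi|^2,\qquad \nu_1>0 .
$$
We set $\hL:=\sum a^{ij}(-t)D_{ij}$, and a hat marks objects associated with $\hL$. Let $G(z,z')$ be the Dirichlet Green's function of $\partial_t-\cL$ in $\cQ$, which vanishes for $t\le s$, and put
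$$
\cG f(z):=\int_{\cQ}G(z,z')f(z')\,dz' .
$$
For $f\in C_c^\infty(\cQ)$, $\cG f$ is the usual weak solution of \eqref{eqn} that takes values in $\mathring W^1_2(\cO)$ and vanishes for large negative $t$.

\begin{defn}
A \emph{weight} is a positive function $w\in L_{1,loc}(\cO)$. It is \emph{$p$-admissible} if there is $N_0$ such that \eqref{main est} holds for all $f\in C_c^\infty(\cQ)$ and $u=\cG f$.
\end{defn}

\begin{defn}
(i) We write $w\in A_p^{loc}$ if
\begin{equation}\label{Ap}
(w)_B\,(w^{1-p'})_B^{p-1}\le N\quad\text{for all }B=B_r(x),\ r\le\rho(x)/2 .
\end{equation}
In this case we put $\bar w(x):=(w)_{B(x)}$.

(ii) As in \cite{Seo1}, $v$ is a \emph{Harnack weight} with constant $K$ if $K^{-1}\le v(y)/v(x)\le K$ whenever $|x-y|\le\rho(x)/2$.
\end{defn}

\begin{remark}\label{chain}
If the inequality in \eqref{Ap} holds on a ball $B$, then by H\"older's inequality $\int_Bw\le N(|B|/|E|)^p\int_Ew$ for $E\subset B$. The analogous bound holds for $w^{1-p'}$. Suppose \eqref{Ap} is known only for $r\le c_1\rho(x)$. Chains of overlapping small balls then show the following for each $c_2>0$: the averages of $w$ over the balls $B_r(y)$ with $|x-y|\le\rho(x)/2$ and $c_2\le r/\rho(y)\le1/2$ are comparable to each other, and so are those of $w^{1-p'}$. Hence $w\in A_p^{loc}$, $\bar w$ is a Harnack weight, and these averages are comparable to $\bar w(x)$ and $\bar w(x)^{1-p'}$ respectively. If $w$ is itself a Harnack weight, then $w\in A_p^{loc}$ and $\bar w\sim w$.
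\end{remark}

\begin{defn}
For a Harnack weight $v$ and $q\ge1$, put
$$
[v]_{q,\cL}:=\sup_{z'=(s,y)\in\cQ}\ \frac{1}{v(y)\rho(y)^d}\int_{\bR\times(\cO\setminus B(y))}\big(\rho(y)^dG(z,z')\big)^q\,v(x)\,dm(z).
$$
We write $[v]^\circ_{q,\cL}$ when the integral is further restricted to $\rho(x)<8\rho(y)$. By time reversal, $[v]_{q,\hL}$ and $[v]^\circ_{q,\hL}$ are given by the same formulas with $G(z',z)$ in place of $G(z,z')$.
\end{defn}

The following is our main theorem.

\begin{thm}\label{thm main}
Let $1<p<\infty$. A weight $w$ is $p$-admissible if and only if
\begin{itemize}
\item[(a)] $w\in A_p^{loc}$;
\item[(b)] $\cO$ admits Hardy's inequality \eqref{hardy};
\item[(c)] $[\bar w]_{q,\cL}+[\bar w^{1-p'}]_{q^*,\hL}<\infty$ for some $q\in[1,p)$ and $q^*\in[1,p')$.
\end{itemize}
In (c) one may replace $[\,\cdot\,]$ by $[\,\cdot\,]^\circ$. The constant $N_0$ is controlled by $d,p,\nu_1,\nu_2$ and the exponents and constants in (a)--(c), and conversely.
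\end{thm}

\begin{remark}
The form of the criterion cannot be simplified in either of the two obvious ways. Take $\cL=\Delta$ and $p=2$.

(i) Condition (b) does not follow from (a) and (c). Let $\cO=\bR^d\setminus\bZ^d$, $d\ge5$, and $w=1$. Then \eqref{hardy} fails. On the other hand, the Green's function of $\Delta$ is a multiple of $|x-y|^{2-d}$, and $\int_{B_R(y)}\rho^{-2}dx\le N(R^{d-2}+R^d)$. So \eqref{ell to par} below gives (c) with $d/(d-2)<q=q^*<2$.

(ii) One cannot allow $q=p$ and $q^*=p'$. Let $\cO=\{0<x^1<\pi\}$, $d\ge4$, and $w=e^{2x^d}$. Then (a) and (b) hold. By separation of variables, the times $t-s\ge1$ contribute to $[w^{\pm1}]_{q,\Delta}$, for $q>1$, a quantity comparable to
$$
\int_1^\infty t^{-(d-1)(q-1)/2}e^{(4/q-q)t}\,dt .
$$
For $q=2$ the remaining times contribute a bounded amount, because there $G\le N\rho(x)(t-s)^{-(d+1)/2}e^{-c|x-y|^2/(t-s)}$. Thus $[w^{\pm1}]_{2,\Delta}<\infty$. But the integral diverges for $q<2$, so $w$ is not $2$-admissible.
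\end{remark}

Admissibility gives a full solvability theory. For $n=0,1,2,\ldots$ let $K^n_{p,w}$ be the space with the norm
$$
\|u\|^p_{K^n_{p,w}}:=\sum_{|\alpha|\le n}\int_{\cO}|\rho^{|\alpha|}D^\alpha u|^p\,w\rho^{-2}\,dx ,
$$
and let $\bK^n_{p,w}(T):=L_p((0,T);K^n_{p,w})$, $0<T\le\infty$. In the stochastic case we fix a filtered probability space $\Omega$ with independent Wiener processes $W^k$. The same symbol then denotes the space of predictable processes in $L_p(\Omega\times(0,T);K^n_{p,w})$, and $g=(g^k)$ is $\ell_2$-valued. Equations are understood in integrated form against test functions in $C_c^\infty(\cO)$.

\begin{thm}\label{thm solv}
Let $n\in\{0,1,2,\ldots\}$ and $0<T\le\infty$.

(i) Let $w$ be $p$-admissible. For each $f\in\bK^n_{p,w\rho^{2p}}(T)$, equation \eqref{eqn} with $u(0,\cdot)=0$ has a unique solution in $\bK^{n+2}_{p,w}(T)$. It equals $\cG(f1_{(0,T)})$, and
$$
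\|u\|_{\bK^{n+2}_{p,w}(T)}\le N\|f\|_{\bK^n_{p,w\rho^{2p}}(T)} .
$$

(ii) Let $p\ge2$. Let $a$ be random and predictable for $t>0$, and let $w$ be $p$-admissible for every sample point with the same $N_0$. For each $f\in\bK^n_{p,w\rho^{2p}}(T)$ and $g\in\bK^{n+1}_{p,w\rho^p}(T)$, the equation
$$
du=(\cL u+f)\,dt+\sum_kg^k\,dW^k_t,\qquad u(0,\cdot)=0,
$$
has a unique solution in $\bK^{n+2}_{p,w}(T)$, and
$$
\|u\|_{\bK^{n+2}_{p,w}(T)}\le N\big(\|f\|_{\bK^n_{p,w\rho^{2p}}(T)}+\|g\|_{\bK^{n+1}_{p,w\rho^p}(T)}\big).
$$
In both cases $N=N(d,p,n,\nu_1,\nu_2,N_0)$.
\end{thm}

We turn to the powers of $\rho$. Assume that
\begin{equation}\label{density}
|B_r(\xi)\setminus\cO|\ge c_0r^d\qquad\text{for all }\xi\in\partial\cO,\ r>0 .
\end{equation}
This implies \eqref{hardy}; see \cite{Anc,Seo1}. Let $\omega^z$ be the caloric measure of $\partial_t-\cL$ on $\bR\times\partial\cO$ with pole $z$. Let $\mathcal I_r$ be the standard partition of $\bR^{1+d}$ into boxes of side $r^2$ in time and $r$ in space, and put
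$$
\Sigma_q(z,r):=\sum_{I\in\mathcal I_r}\omega^z(I)^q .
$$
For $q>1$, let $\kappa_q(\cL)$ be the infimum of all $\kappa\in\bR$ for which there is $N$ such that
$$
\Sigma_q(z,r)\le N\big(r/\rho(x)\big)^{(q-1)(d+1-\kappa)}\qquad\text{for all }z\in\cQ,\ 0<r\le\rho(x).
$$
The lateral boundary of a half space has parabolic dimension $d+1$, and there $\kappa_q=0$.

\begin{thm}\label{thm power}
Assume \eqref{density} and let $1<p<\infty$. Then $\rho^{\Theta-d-p+2}$ is $p$-admissible, that is, \eqref{power est} holds, if and only if
\begin{equation}\label{range}
d-1+(p-1)\kappa_p(\hL)<\Theta<d-1+p-\kappa_{p'}(\cL).
\end{equation}
\end{thm}

\begin{corollary}\label{cor lip}
Let $d\ge2$ and let $\cO$ be the region above a graph with Lipschitz constant $L$. There is $p_0=p_0(d,\nu_1,\nu_2,L)<\infty$ with the following properties. If $p\le p_0'$, the left endpoint in \eqref{range} is $d-1$. If $p\ge p_0$, the right endpoint is $d-1+p$, and \eqref{power est} holds for $d-2+p\le\Theta<d-1+p$ with $N_0=N_0(d,p,\Theta,\nu_1,\nu_2,L)$.
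\end{corollary}

Since this $N_0$ is uniform in $\cL$, Theorem \ref{thm solv}(ii) applies in the last range with arbitrary random coefficients. For the heat equation, (c) can be expressed by the Green's function $G_\Delta(x,y)$ of the Laplacian.

\begin{corollary}\label{cor heat}
Let $\cL=\Delta$. Theorem \ref{thm main} remains true if $[v]_{q,\cL}$ and $[v]_{q,\hL}$ are replaced by
$$
\langle v\rangle_q:=\sup_{y\in\cO}\frac1{v(y)\rho(y)^{d-2}}\int_{\cO\setminus B(y)}\big(\rho(y)^{d-2}G_\Delta(x,y)\big)^qv(x)\rho(x)^{-2}dx .
$$
If $\cO$ is a simply connected planar domain, then (b) always holds. If moreover $\phi_y$ maps the unit disc conformally onto $\cO$ with $\phi_y(0)=y$, then $\langle v\rangle_q$ is finite if and only if
$$
\sup_{y\in\cO}\frac1{v(y)}\int_{|\xi|<1}(1-|\xi|)^{q-2}\,v(\phi_y(\xi))\,d\xi<\infty .
$$
\end{corollary}

\begin{remark}
For $\Theta=d=2$ we have $w=\rho^{2-p}$, and the last integrand becomes, up to constants, $(1-|\xi|)^{q-p}|\phi_y'(\xi)/\phi_y'(0)|^{2-p}$. So the threshold $p=4$ for wedges discussed in \cite{KLS} is the exponent in Brennan's conjecture; compare \cite{Hed}. A proof of that conjecture is given in the preprint \cite{OAI}. We do not use it.
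\end{remark}

\section{Key estimate}\label{sec key}

Put $\cT f:=\cG(\rho^{-2}f)=\int_{\cQ}G(\cdot,z')f(z')\,dm(z')$. In this section $v$ is a Harnack weight with constant $K$, and we prove the following.

\begin{prop}\label{key}
Let $1<p<\infty$.

(i) If $\cT$ is bounded on $L_{p,v}$, then \eqref{hardy} holds and $[v]_{q,\cL}+[v^{1-p'}]_{q^*,\hL}<\infty$ for some $q\in(1,p)$ and $q^*\in(1,p')$.

(ii) If \eqref{hardy} holds and $[v]^\circ_{q,\cL}+[v^{1-p'}]^\circ_{q^*,\hL}<\infty$ for some $q\in[1,p)$ and $q^*\in[1,p')$, then $\cT$ is bounded on $L_{p,v}$.
\end{prop}

All constants below depend only on $d,p,\nu_1,\nu_2,K$ and the quantities in the hypotheses.

Let $b$ be a $d$-dimensional Brownian motion. For a starting point $z=(t,x)$ put
$$
X_\sigma:=x+\int_0^\sigma\sqrt{2a(t-\sigma')}\,db_{\sigma'},\qquad Z_\sigma:=(t-\sigma,X_\sigma).
$$
Then $Z$ is a continuous strong Markov process with generator $\cL-\partial_t$. Let $\tau_U$ be the exit time of $X$ from an open set $U$, and $\tau:=\tau_{\cO}$. The caloric measure $\omega^z$ is the law of $Z_\tau$ on $\{\tau<\infty\}$. We use the following standard facts about the Green's function $G_U$ of $\bR\times U$; see \cite{Aro,Mos}.
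\begin{itemize}
\item[(G1)] $\int G_U(z,z')f(z')dz'=\bE_z\int_0^{\tau_U}f(Z_\sigma)d\sigma$. The kernels $G_U$ increase with $U$, are continuous under increasing unions, and satisfy the Chapman--Kolmogorov equation. They represent the weak solutions with values in $\mathring W^1_2(U)$.
\item[(G2)] $\hat G_U(t,x,s,y)=G_U(-s,y,-t,x)$.
\item[(G3)] $0\le G_U\le\Gamma\le N(t-s)^{-d/2}e^{-c|x-y|^2/(t-s)}$, where $\Gamma:=G_{\bR^d}$.
\item[(G4)] A nonnegative solution of $u_t=\cL u$, or of the adjoint equation, in $Q_r(z)$ satisfies $u(z)\le N(u)_{Q_r(z)}$. This applies to $G_U$ in each variable away from the pole.
\end{itemize}
By (G2), the adjoint of $\cT$ with respect to $m$ is $\hat\cT$ conjugated by the reflection $t\mapsto-t$. So $\cT$ is bounded on $L_{p,v}$ if and only if $\hat\cT$ is bounded on $L_{p',v^{1-p'}}$. The same holds for the Green operators of open subsets of $\cO$.

Put $\Lambda_\sigma:=\int_0^\sigma\rho(X_{\sigma'})^{-2}d\sigma'$ for $\sigma<\tau$. For $\lambda\in\bR$ and $f\ge0$ define
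$$
\cT_\lambda f(z):=\bE_z\int_0^\tau e^{\lambda\Lambda_\sigma}f(Z_\sigma)\,d\Lambda_\sigma .
$$
Then $\cT_0=\cT$, and the Markov property gives
\begin{equation}\label{neumann}
\cT_\lambda=\sum_{n\ge0}\lambda^n\cT^{n+1},\qquad\lambda\ge0 .
\end{equation}

Finally we fix a Whitney partition of unity. Let $\delta:=1/(64\sqrt d)$. Choose $x_j\in\cO$, $r_j:=\delta\rho(x_j)$, and nonnegative $\zeta_j,\eta_j\in C_c^\infty(B_{r_j}(x_j))$ such that
$$
\sum_j\zeta_j=1,\qquad \eta_j\zeta_j=\zeta_j,\qquad |D^k\zeta_j|+|D^k\eta_j|\le N(k,d)r_j^{-k},
$$
and such that the cubes $C_j$ with centre $x_j$ and side $8r_j$ are locally finite in $\cO$ and have bounded overlap.

Part (i) of the proposition rests on two lemmas.

\begin{lemma}\label{open}
Suppose that $\cT$ is bounded on $L_{p,v}$.

(i) We have $[v]_{p,\cL}<\infty$.

(ii) There are $q\in(1,p)$ and $\theta>0$ such that $\cT$ is bounded on $L_{q,v}$ and on $L_{p,v\rho^{-\theta}}$.
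\end{lemma}

\begin{proof}
(i) Fix $z'$ and put $Q:=Q_{\rho(y)/4}(z')$. If $x\notin B(y)$, then (G4) in the second variable gives $\rho(y)^dG(z,z')\le N\cT1_Q(z)$. Also $\|1_Q\|^p_{p,v}\le Nv(y)\rho(y)^d$. This proves (i).

(ii) \textbf{1}. Let $v_1$ be any Harnack weight and $1<p_1<\infty$. We claim that $\cT_{-\mu}$ is bounded on $L_{p_1,v_1}$ for all large $\mu$. The function $V:=\sum_jv_1(x_j)\zeta_j$ satisfies $V\sim v_1$ and $|\nabla V|\le N\rho^{-1}V$. Let $0\le f\in C_c^\infty(\cQ)$ and let $U\Subset\cO$ be open. Let $u\ge0$ be the weak solution of
$$
u_t=\cL u-\mu\rho^{-2}u+\rho^{-2}f\quad\text{in }\bR\times U
$$
with zero boundary values that vanishes for large negative $t$. Test the equation with $u^{p_1-1}V$. By Young's inequality,
$$
(p_1-1)u^{p_1-2}V\,a\nabla u\cdot\nabla u+u^{p_1-1}a\nabla u\cdot\nabla V\ge-N_1u^{p_1}V\rho^{-2},
$$
with $N_1$ independent of $\mu$ and $U$. Hence
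$$
(\mu-N_1)\int u^{p_1}V\,dm\le\int u^{p_1-1}fV\,dm .
$$
So $\|u\|_{p_1,V}\le\|f\|_{p_1,V}$ if $\mu\ge N_1+1$. By the Feynman--Kac formula, $u\uparrow\cT_{-\mu}f$ as $U\uparrow\cO$. The claim follows, by Fatou's lemma for general $f$.

\textbf{2}. Let $\lambda:=1/(2\|\cT\|)$. By \eqref{neumann}, $\cT_\lambda$ is bounded on $L_{p,v}$. Put $\theta:=\lambda/(\lambda+\mu)$, so that $(1-\theta)\lambda-\theta\mu=0$. H\"older's inequality along the paths gives
$$
\cT(f_0^{1-\theta}f_1^\theta)\le(\cT_\lambda f_0)^{1-\theta}(\cT_{-\mu}f_1)^\theta,\qquad f_0,f_1\ge0 .
$$
Define $q$ and $\tilde v$ by
$$
1/q=(1-\theta)/p+\theta/p_1,\qquad \tilde v^{1/q}=v^{(1-\theta)/p}v_1^{\theta/p_1}.
$$
Given $f\ge0$, take $f_0=(f^q\tilde v/v)^{1/p}$ and $f_1=(f^q\tilde v/v_1)^{1/p_1}$. Then $f=f_0^{1-\theta}f_1^\theta$, and a second use of H\"older's inequality shows that $\cT$ is bounded on $L_{q,\tilde v}$. The choices $(p_1,v_1)=((1+p)/2,v)$ and $(p_1,v_1)=(p,v\rho^{-1})$ give the two assertions.
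\end{proof}

\begin{lemma}\label{nec hardy}
If $\cT$ is bounded on $L_{p,v}$, then \eqref{hardy} holds with $C_0=2\nu_2\|\cT\|$.
\end{lemma}

\begin{proof}
Let $\lambda:=1/(2\|\cT\|)$ and $0\not\equiv\varphi\in C_c^\infty(\cO)$. Take $0\le f\in C_c^\infty((-1,0)\times\cO)$ which is positive on $\{-1/2\}\times\operatorname{supp}\varphi$, and put $u:=\cT_\lambda f$. By \eqref{neumann}, $u\in L_{p,v}$ and $u=\cT(f+\lambda u)$. Thus
$$
u_t=\cL u+\rho^{-2}(f+\lambda u)\quad\text{in }\cQ .
$$
By interior regularity, $u$ is continuous and locally in $W^{1,2}_2$. It is positive on $[0,\infty)\times\operatorname{supp}\varphi$ because $u\ge\cT f$.

Let $F(t):=\int\varphi^2\log u(t,\cdot)\,dx$ for $t\ge0$. Integrating by parts and completing the square, we get
\begin{align*}
F'&=\int\big(\varphi^2a\nabla\log u\cdot\nabla\log u-2\varphi\,a\nabla\varphi\cdot\nabla\log u+\lambda\varphi^2\rho^{-2}\big)dx\\
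&\ge\lambda\int\varphi^2\rho^{-2}dx-\nu_2\int|\nabla\varphi|^2dx .
\end{align*}
If the right side were positive, then $F(t)\to\infty$. By Jensen's inequality $\int\varphi^2u(t,\cdot)\,dx\to\infty$, which contradicts $u\in L_{p,v}$.
\end{proof}

We now prepare part (ii). For $k\in\bZ$ let
$$
\cO_k:=\{x\in\cO:\rho(x)<2^k\},\qquad E_k:=\cO_{k+1}\setminus\cO_k ,
$$
and write $G_k:=G_{\cO_k}$ and $\tau_k:=\tau_{\cO_k}$. Let $P_k$ be multiplication by $1_{E_k}(x)$, and define
$$
\cR_kf(z):=\int G_k(z,z')f(z')\,dm(z')=\bE_z\int_0^{\tau_k}f(Z_\sigma)\,d\Lambda_\sigma .
$$
For $f\ge0$ we have $\cR_kf\uparrow\cT f$ as $k\to\infty$. Until the end of the section, $\|\cdot\|$ is the norm of $L_{p,v}$ or the corresponding operator norm.

The next lemma handles sources in a single layer $E_k$. It is the only place where the testing condition is used.

\begin{lemma}\label{layer}
Suppose that \eqref{hardy} holds and $[v]^\circ_{q,\cL}<\infty$ for some $q\in[1,p)$. Then $\|\cR_{k+3}P_k\|\le N$ for all $k\in\bZ$.
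\end{lemma}

\begin{proof}
\textbf{1}. By \eqref{hardy}, $\int\varphi^2\le C_04^{k+3}\int|\nabla\varphi|^2$ for $\varphi\in\mathring W^1_2(\cO_{k+3})$. By the energy inequality, the evolution from time $s$ to time $t$ in $\cO_{k+3}$ has norm at most $e^{-c4^{-k}(t-s)}$ on $L_2$. Split $(s,t)$ into three equal intervals. Use this bound on the middle one, and the bound $N(t-s)^{-d/4}$ for the $L_2$-norm of the kernel on the other two. This gives $G_{k+3}\le N(t-s)^{-d/2}e^{-c4^{-k}(t-s)}$. Taking the geometric mean with (G3), we obtain
\begin{equation}\label{killed}
G_{k+3}(z,z')\le N(t-s)^{-d/2}\exp\Big(-c\frac{|x-y|^2}{t-s}-c\,\frac{t-s}{4^k}\Big).
\end{equation}

\textbf{2}. Let $f\ge0$ vanish outside $\bR\times E_k$. Write $\cR_{k+3}f=u_1+u_2$, where $u_1$ comes from the part of the kernel with $x\in B(y)$. On that part $\rho(x)\sim\rho(y)\sim2^k$ and $v(x)\sim v(y)$. The right side of \eqref{killed}, multiplied by $4^{-k}$, is a function of $z-z'$ whose integral is bounded uniformly in $k$. Young's inequality for convolutions gives $\|u_1\|\le N\|f\|$.

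\textbf{3}. Let $y\in E_k$ and $x\in\cO_{k+3}\setminus B(y)$. Then $\rho(x)<8\rho(y)$ and
$$
D:=2^{-k}\big(|x-y|+|t-s|^{1/2}\big)\ge1/4 .
$$
So \eqref{killed} gives $2^{kd}G_{k+3}\le Ne^{-cD}$. Since also $G_{k+3}\le G$ and $q<p$,
$$
2^{kd}G_{k+3}(z,z')\le N\big(2^{kd}G(z,z')\big)^{q/p}e^{-c(1-q/p)D}.
$$
For every $c>0$ we have $2^{-kd}\int_{\bR\times E_k}e^{-cD}dm(z')\le N$, uniformly in $z$ and $k$. H\"older's inequality in $z'$ therefore yields
$$
u_2(z)^p\le N2^{-kd}\int_{\{x\notin B(y),\ \rho(x)<8\rho(y)\}}\big(2^{kd}G(z,z')\big)^qf(z')^p\,dm(z').
$$
Integrate against $v(x)dm(z)$. By Fubini's theorem, $\|u_2\|^p\le N[v]^\circ_{q,\cL}\|f\|^p$.
\end{proof}

The next lemma dominates a solution below a given level by a potential whose source lies near that level.

\begin{lemma}\label{sweep}
Let $j\in\bZ$. Let $u\ge0$ be a continuous solution of $u_t=\cL u$ in $\bR\times\cO_{j+1}$ such that
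\begin{equation}\label{mean value}
u(z)=\bE_z[u(Z_{\tau_j});\,\tau_j<\tau],\qquad z\in\bR\times\cO_j .
\end{equation}
Then there is $F\ge0$, vanishing outside $\bR\times(E_{j-1}\cup E_j)$, such that
$$
u\le\cR_{j+1}F\ \text{ in }\bR\times\cO_j,\qquad \|F\|\le N\|(P_{j-1}+P_j)u\| .
$$
\end{lemma}

\begin{proof}
Let $r:=2^{j-3}$. Put $F(z):=N_1\,(u)_{Q_{2r}(z)}$ if $x\in\cO$ and $|\rho(x)-2^j|<r$, and $F(z):=0$ otherwise. Each of these cylinders lies in $\bR\times(E_{j-1}\cup E_j)$, and $v\rho^{-2}$ is comparable to a constant on it. Jensen's inequality and Fubini's theorem give the bound on $\|F\|$.

Let $z'\in\cQ$ with $\rho(y)=2^j$. For $z\in Q_r(z')$ we have $Q_r(z')\subset Q_{2r}(z)$, so $F(z)\ge cN_1u(z')$ by (G4). The process started at $z'$ needs an expected time at least $cr^2$ to leave $Q_r(z')$. Hence $\cR_{j+1}1_{Q_r(z')}(z')\ge c$. We can thus fix $N_1$ so that $u\le\cR_{j+1}F$ on $\{\rho=2^j\}$.

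On $\{\tau_j<\tau\}$ the process started in $\bR\times\cO_j$ satisfies $\rho(X_{\tau_j})=2^j$. By \eqref{mean value} and the strong Markov property,
$$
u(z)\le\bE_z[\cR_{j+1}F(Z_{\tau_j});\,\tau_j<\tau]\le\cR_{j+1}F(z),\qquad z\in\bR\times\cO_j .
$$
\end{proof}

\begin{lemma}\label{decay}
Under the assumptions of Lemma \ref{layer} there is $\beta\in(0,1)$ such that
$$
\|P_i\cR_{k+3}P_k\|\le N\beta^{k-i},\qquad i,k\in\bZ .
$$
\end{lemma}

\begin{proof}
For $i\ge k$ this is contained in Lemma \ref{layer}. Let $f\ge0$ be bounded, with compact support in $\cQ$, and zero outside $\bR\times E_k$. Put $u:=\cR_{k+3}f$ and
$$
S_j:=\sum_{i<j}\|P_iu\|^p .
$$
By Lemma \ref{layer}, $S_j\le N\|f\|^p<\infty$ for all $j$.

Let $j\le k-1$. Then $f=0$ in $\bR\times\cO_{j+1}$, so $u$ satisfies the assumptions of Lemma \ref{sweep}. Lemma \ref{layer}, applied to the layers $j-1$ and $j$, gives $\|\cR_{j+1}F\|\le N\|F\|$. Therefore
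$$
S_{j-1}\le S_j\le N_2\|(P_{j-1}+P_j)u\|^p=N_2(S_{j+1}-S_{j-1}).
$$
Hence $S_{j-1}\le\frac{N_2}{N_2+1}S_{j+1}$. Iteration gives $S_j\le N\beta^{p(k-j)}\|f\|^p$ for $j\le k$. General $f$ are handled by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(i) Hardy's inequality is Lemma \ref{nec hardy}. By Lemma \ref{open}(ii), $\cT$ is bounded on $L_{q,v}$ for some $q<p$. Lemma \ref{open}(i), with $q$ in place of $p$, gives $[v]_{q,\cL}<\infty$. The same argument applies to $(\hL,p',v^{1-p'})$ by duality.

(ii) Apply Lemma \ref{decay} to $(\cL,p,v)$ and to $(\hL,p',v^{1-p'})$, and dualize the second estimate. Since $\cR_l$ increases with $l$, we get
\begin{equation}\label{up down}
\|P_i\cR_lP_k\|+\|P_k\cR_lP_i\|\le N\beta^{k-i}\qquad\text{whenever }l\le k+3 .
\end{equation}
Fix $i,j\in\bZ$ and put $n:=\max\{i,j\}$. Let $f\ge0$ be bounded, with compact support in $\cQ$, and zero outside $\bR\times E_j$. Write
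$$
\cT f=\cR_{n+2}f+\sum_{k>n}u_k,\qquad u_k:=(\cR_{k+2}-\cR_{k+1})f .
$$
By \eqref{up down}, $\|P_i\cR_{n+2}f\|\le N\beta^{|i-j|}\|f\|$.

The function $u_k$ solves the homogeneous equation in $\bR\times\cO_{k+1}$, being the difference of two solutions with the same source. Moreover
$$
u_k(z)=\bE_z\int_{\tau_{k+1}}^{\tau_{k+2}}f(Z_\sigma)\,d\Lambda_\sigma ,
$$
so $u_k\ge0$ and \eqref{mean value} holds at the level $k$. Let $F_k$ be given by Lemma \ref{sweep}. Since $u_k\le\cR_{k+2}f$, the second bound in \eqref{up down} gives
$$
\|F_k\|\le N\|(P_{k-1}+P_k)\cR_{k+2}P_jf\|\le N\beta^{k-j}\|f\| .
$$
Since $E_i\subset\cO_k$, the first bound in \eqref{up down} gives
$$
\|P_iu_k\|\le\|P_i\cR_{k+1}(P_{k-1}+P_k)F_k\|\le N\beta^{k-i}\beta^{k-j}\|f\| .
$$
We sum over $k>n$ and note that $2n-i-j=|i-j|$. The result is
$$
\|P_i\cT P_j\|\le N\beta^{|i-j|}.
$$
Finally, $\|f\|^p=\sum_j\|P_jf\|^p$ for every $f$. Young's inequality on $\bZ$ shows that $\cT$ is bounded.
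\end{proof}

\section{Estimate of derivatives and general weights}\label{sec der}

We need two known estimates in the whole space. For $r>0$ put
$$
\cG_rf(z):=\int e^{-(t-s)/r^2}\,\Gamma(z,z')f(z')\,dz' .
$$

\begin{lemma}\label{whole}
Let $v\in A_p(\bR^d)$ and $r>0$. The constants below depend only on $d,p,\nu_1,\nu_2$ and the $A_p$ constant of $v$.

(i) In the norm of $L_p(\bR^{1+d},v(x)\,dxdt)$,
$$
r^{-2}\|\cG_rf\|+r^{-1}\|D\cG_rf\|+\|D^2\cG_rf\|\le N\|f\| .
$$

(ii) Let $p\ge2$ and let $g$ be predictable. The solution of
$$
dU=(\Delta U-r^{-2}U)\,dt+\sum_kg^k\,dW^k_t,\qquad U(0,\cdot)=0,
$$
satisfies $r^{-1}\|U\|+\|DU\|\le N\|\,|g|_{\ell_2}\|$ in the norm of $L_p(\Omega\times(0,T)\times\bR^d,v)$.
\end{lemma}

By dilation it is enough to have these for one value of $r$. Part (i) is in \cite{DK}. Part (ii) is \cite[Theorem 1.1]{NVW} for the operator $A=1-\Delta$. Indeed, by the weighted multiplier theorem \cite{Kur}, $A$ has a bounded $H^\infty$-calculus of angle zero on $L_p(\bR^d,v)$, and $A^{1/2}$ has domain $W^1_p(\bR^d,v)$.

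If $w\in A_p^{loc}$, then $w$ satisfies the $A_p$ condition on all subcubes of each $C_j$. By even reflection, $w|_{C_j}$ extends to a weight $w_j\in A_p(\bR^d)$ whose constant is bounded uniformly in $j$; see \cite{Ryc}.

\begin{lemma}\label{interior}
Let $w\in A_p^{loc}$. If $u,\rho^2f\in L_{p,w}$ and $u_t=\cL u+f$ in the sense of distributions on $\cQ$, then
$$
\|\rho u_x\|_{p,w}+\|\rho^2u_{xx}\|_{p,w}\le N\big(\|u\|_{p,w}+\|\rho^2f\|_{p,w}\big).
$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|_j$ be the norm of $L_p(\bR\times C_j,w\,dxdt)$. We compute $(\partial_t-\cL+r_j^{-2})(\zeta_ju)$. This operator is injective on $L_p(\bR;L_1(\bR^d))$, as the Fourier transform in $x$ shows. Hence
$$
\zeta_ju=\cG_{r_j}\big(\zeta_jf+r_j^{-2}\zeta_ju+u\cL\zeta_j\big)-2\sum_{i,k}D_i\cG_{r_j}\big(a^{ik}uD_k\zeta_j\big).
$$
Lemma \ref{whole}(i) with the weight $w_j$ gives
$$
r_j\|(\zeta_ju)_x\|_j\le N\big(r_j^2\|f\|_j+\|u\|_j\big).
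$$
Raise this to the power $p$, multiply by $r_j^{-2}$, and sum over $j$. This bounds $\|\rho u_x\|_{p,w}$. We may now move $D_i$ inside $\cG_{r_j}$, and the same lemma gives
$$
r_j^2\|(\zeta_ju)_{xx}\|_j\le N\big(r_j^2\|f\|_j+\|u\|_j+r_j\|u_x\|_j\big).
$$
Summing again finishes the proof.
\end{proof}

\begin{lemma}\label{nec Ap}
A $p$-admissible weight belongs to $A_p^{loc}$.
\end{lemma}

\begin{proof}
With $\mathsf A:=\int_s^ta(\sigma)d\sigma$ we have
$$
\Gamma=\det(4\pi\mathsf A)^{-1/2}e^{-\mathsf A^{-1}(x-y)\cdot(x-y)/4},\qquad
-\Delta_x\Gamma=\Big(\tfrac12\operatorname{tr}\mathsf A^{-1}-\tfrac14|\mathsf A^{-1}(x-y)|^2\Big)\Gamma .
$$
So there is $M=M(d,\nu_1,\nu_2)$ such that $-\Delta_x\Gamma\ge cr^{-d-2}$ whenever $|x-y|\le2r$ and $Mr^2\le t-s\le3Mr^2$.

By the strong Markov property,
$$
H(z,z'):=\Gamma(z,z')-G(z,z')=\bE_z[\Gamma(Z_\tau,z');\,\tau<\infty].
$$
Thus $0\le H\le N\rho(y)^{-d}$ by (G3). As $H(\cdot,z')$ solves the homogeneous equation in $\cQ$, interior estimates give $|H_{xx}|\le N\rho(x)^{-2}\rho(y)^{-d}$. Consequently there is $c_1>0$ such that, if $B=B_r(x_0)$ and $r\le c_1\rho(x_0)$, then
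$$
-\Delta_xG(z,z')\ge cr^{-d-2}\qquad\text{for }x,y\in B,\quad Mr^2\le t-s\le3Mr^2 .
$$
Fix a nonzero $\eta\in C_c^\infty(0,1)$, $\eta\ge0$. For $0\le\varphi\in C_c^\infty(B)$ take $f(s,y)=\eta(s/(Mr^2))\varphi(y)$ and $u=\cG f$. Then $|u_{xx}|\ge c\,(\varphi)_B$ on $(2Mr^2,3Mr^2)\times B$. Since $\rho$ is comparable to a constant on $B$, \eqref{main est} yields
$$
(\varphi)_B^p\int_Bw\,dx\le N\int_B\varphi^pw\,dx .
$$
By dominated convergence this extends to all bounded $\varphi\ge0$. Take $\varphi=(w+\varepsilon)^{1-p'}$ and let $\varepsilon\downarrow0$. We obtain \eqref{Ap} for $r\le c_1\rho(x_0)$, and Remark \ref{chain} applies.
\end{proof}

\begin{lemma}\label{average}
Let $w\in A_p^{loc}$. Then $\cT$ is bounded on $L_{p,w}$ if and only if it is bounded on $L_{p,\bar w}$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $v_1,v_2\in\{w,\bar w\}$. Put $Q(z):=Q_{\delta\rho(x)}(z)$ and $\cM f(z):=(f)_{Q(z)}$. Write $\cT=\cT'+\cT''$, where $\cT'$ is the part of the kernel with $z\in Q(z')$. The lemma follows from three facts.

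\textbf{1}. \emph{$\cT'$ is bounded on $L_{p,v_1}$.} If $\zeta_j(y)\ne0$ and $z\in Q(z')$, then $x\in C_j$ and $t-s<4r_j^2$. Therefore
$$
\cT'f\le N\sum_j1_{C_j}r_j^{-2}\,\cG_{r_j}(\zeta_jf),
$$
and Lemma \ref{whole}(i) applies to each term.

\textbf{2}. \emph{$\cM$ is bounded from $L_{p,v_1}$ to $L_{p,v_2}$.} By H\"older's inequality and Remark \ref{chain},
$$
(\cM f(z))^p\le N\bar w(x)^{-1}(f^pv_1)_{Q(z)} .
$$
Integrate against $v_2\,dm$ and use Fubini's theorem. If $z'\in Q(z)$, then $z\in Q_{2\delta\rho(y)}(z')$, and the average of $v_2/\bar w$ over this cylinder is bounded. This gives the claim.

\textbf{3}. \emph{$\cT''f\le N\cM\cT\cM f$.} Let $Q^-(z):=Q_{\delta\rho(x)/4}(z)$. If $z\notin Q(z')$, then $Q^-(z)$ and $Q^-(z')$ are disjoint. By (G4) in both variables,
$$
G(z,z')\le N\,(G)_{Q^-(z)\times Q^-(z')} .
$$
If $z''\in Q^-(z')$, then $z'\in Q(z'')$ and the values of $\rho$ at these two points are comparable. Multiply by $f(z')$, integrate in $m$, and use Fubini's theorem.
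\end{proof}

\section{The proofs of Theorems \ref{thm main} and \ref{thm solv}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $w$ be $p$-admissible. Lemma \ref{nec Ap} gives (a). By \eqref{main est}, density and Fatou's lemma, $\cT$ is bounded on $L_{p,w}$. By Lemma \ref{average} it is bounded on $L_{p,\bar w}$. Proposition \ref{key}(i) gives (b) and (c).

Conversely, assume (a), (b), and (c) with $[\,\cdot\,]^\circ$. By Proposition \ref{key}(ii) and Lemma \ref{average}, $\cT$ is bounded on $L_{p,w}$. That is,
\begin{equation}\label{zero}
\|\cG f\|_{p,w}\le N\|\rho^2f\|_{p,w}.
\end{equation}
Lemma \ref{interior} then gives \eqref{main est}. In each step the constants depend only on the quantities listed in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm solv}]
\textbf{Existence in (i)}. Extend $f$ by zero to $t\notin(0,T)$ and put $u:=\cG f$. By \eqref{zero} and approximation, $u\in L_{p,w}$ solves \eqref{eqn} in the sense of distributions and vanishes for $t\le0$. For $|\alpha|\le n$, the derivative $D^\alpha u$ solves the same equation with source $D^\alpha f$, and $w\rho^{|\alpha|p}\in A_p^{loc}$. Apply Lemma \ref{interior} with this weight, by induction on $|\alpha|$. This gives $u\in\bK^{n+2}_{p,w}(T)$ and the estimate.

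\textbf{Uniqueness}. We argue as in \cite{KLS}. Let $u\in\bK^2_{p,w}(T)$ solve the equation with zero data; in case (ii) fix a sample point. Put $\chi_l:=\sum_{j\le l}\zeta_j$. Then $\chi_lu$ has compact support in $x$ and
$$
(\partial_t-\cL)(\chi_lu)=h_l:=-2a\nabla\chi_l\cdot\nabla u-u\cL\chi_l .
$$
It follows that $\chi_lu=\cG(h_l1_{(0,T)})$ for $t<T$. Indeed, after mollification in $x$ this is the uniqueness of weak solutions, and $\cG$ is bounded in $L_1$ on finite time intervals. We have $\rho^2|h_l|\le N(|u|+\rho|u_x|)$, and $h_l$ vanishes on any given compact subset of $\cO$ for large $l$. By \eqref{zero} and dominated convergence, $\chi_lu\to0$ in $\bK^0_{p,w}(T)$. Hence $u=0$.

\textbf{Existence in (ii)}. We use the standard device of removing the noise with an auxiliary equation. Let $U_j$ solve the equation of Lemma \ref{whole}(ii) with $r=r_j$ and with $\zeta_jg$ in place of $g$. Apply that lemma, with the weight $w_j$, to the derivatives of $U_j$ of order at most $n+1$. We get
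$$
\sum_{k\le n+2}r_j^k\|D^kU_j\|\le N\sum_{k\le n+1}r_j^{k+1}\|D^k(\zeta_jg)\| .
$$
Put $U:=\sum_j\eta_jU_j$ and $h:=\sum_j\eta_j(\Delta U_j-r_j^{-2}U_j)$. Then $dU=h\,dt+\sum_kg^kdW^k_t$, and summation over $j$ gives
$$
\|U\|_{\bK^{n+2}_{p,w}(T)}+\|h\|_{\bK^n_{p,w\rho^{2p}}(T)}\le N\|g\|_{\bK^{n+1}_{p,w\rho^p}(T)} .
$$
For each sample point define
$$
u:=U+\cG\big((f+\cL U-h)1_{(0,T)}\big).
$$
The second term is predictable. For a bounded source with compact support it is the variational solution, which is predictable, and the general case follows by truncation and \eqref{zero}. Thus $u$ solves the stochastic equation. The estimate follows from (i) after taking expectations.
\end{proof}

\section{Powers of the distance and the heat equation}\label{sec app}

\begin{proof}[Proof of Theorem \ref{thm power}]
For arbitrary $\cL$, $p\in(1,\infty)$ and $\gamma\in\bR$, consider the inequality
\begin{equation}\label{one side}
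\gamma>(p-1)\big(\kappa_p(\cL)-1\big).
\end{equation}
We prove two claims.
\begin{itemize}
\item[(A)] If \eqref{one side} holds, then $[\rho^\gamma]^\circ_{q,\hL}<\infty$ for some $q\in(1,p)$.
\item[(B)] If $\hat\cT$ is bounded on $L_{p,\rho^\gamma}$, then \eqref{one side} holds.
\end{itemize}
Take $\gamma=\Theta-d-p+2$ and apply them to the triples $(\hL,p,\gamma)$ and $(\cL,p',(1-p')\gamma)$. For these triples \eqref{one side} becomes the left and the right inequality in \eqref{range}. So the theorem follows from Theorem \ref{thm main} and duality.

In both claims we fix the pole $z$. By parabolic scaling, which preserves all constants, we may assume $\rho(x)=1$.

\textbf{1}. We first note that there are $c,M>0$ such that
\begin{equation}\label{exit}
\omega^{z'}\big(Q_{M\rho(y)}(z')\big)\ge c\qquad\text{for all }z'\in\cQ .
\end{equation}
Indeed, by \eqref{density} and the Gaussian lower bound for $\Gamma$, the process started at $z'$ lies outside $\cO$ at time $\rho(y)^2$ with probability at least $2c$. For large $M$, it leaves $B_{M\rho(y)}(y)$ by that time with probability at most $c$.

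\textbf{2}. We prove (A). Let $y\notin B(x)$ and $r:=\rho(y)<8$, and put $Q:=Q_{r/32}(z')$. Then $z\notin Q$. The process spends time at most $r^2$ in $Q$. By (G4), (G1), the strong Markov property and \eqref{exit},
$$
G(z,z')\le Nr^{-d}\,\bP_z(Z\text{ hits }\overline Q\text{ before }\tau)\le Nr^{-d}\,\omega^z\big(Q_{3Mr}(z')\big).
$$
Hence, for $k\le2$,
$$
\int_{\bR\times(E_k\setminus B(x))}G(z,z')^q\rho(y)^\gamma\,dm(z')\le N2^{k(\gamma-d(q-1))}\,\Sigma_q(z,2^k).
$$
We have $\Sigma_q\le\Sigma_1\le1$. H\"older's inequality therefore gives $\Sigma_q\le\Sigma_p^{(q-1)/(p-1)}$. For any $\kappa>\kappa_p(\cL)$, the right side above is then at most
$$
N2^{k(\gamma-(q-1)(\kappa-1))}.
$$
By \eqref{one side}, this is summable over $k\le2$ if $\kappa$ is close to $\kappa_p(\cL)$ and $q$ is close to $p$.

\textbf{3}. We prove (B). Since $\Sigma_p\le1$, it suffices to estimate $\Sigma_p(z,r)$ for $r$ below a small constant depending on $d$. Let $I\in\mathcal I_r$ with $\omega^z(I)>0$, and let $I^*$ be the concentric box with three times the sides. As $I$ meets $\bR\times\partial\cO$, we have $\rho\le Nr$ on $I^*\cap\cQ$, and $I^*$ does not meet $\bR\times B(x)$. Take $0\le\varphi\in C_c^\infty(I^*)$ with $\varphi=1$ on $I$ and $|(\cL-\partial_t)\varphi|\le Nr^{-2}$. It\^o's formula gives
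\begin{equation}\label{ito}
\omega^z(I)\le\bE_z\int_0^\tau(\cL-\partial_t)\varphi(Z_\sigma)\,d\sigma\le Nr^{-2}\int_{I^*\cap\cQ}G(z,z')\,dz' .
\end{equation}
By (G3), $G(z,\cdot)\le N$ on $I^*$. So $\omega^z(I)\le Nr^d$ and $\Sigma_p(z,r)\le Nr^{d(p-1)}$, which means $\kappa_p(\cL)\le1$. This proves \eqref{one side} if $\gamma>0$.

Let $\gamma\le0$. By Lemma \ref{open}, there is $\gamma_1<\gamma$ with $[\rho^{\gamma_1}]_{p,\hL}<\infty$. We have $\rho^{\gamma_1-2}\ge cr^{\gamma_1-2}$ on $I^*\cap\cQ$. So \eqref{ito} and H\"older's inequality give
$$
\omega^z(I)^p\le Nr^{d(p-1)-\gamma_1}\int_{I^*\cap\cQ}G(z,z')^p\rho(y)^{\gamma_1}\,dm(z').
$$
The boxes $I^*$ have bounded overlap, so $\Sigma_p(z,r)\le Nr^{d(p-1)-\gamma_1}$. Thus
$$
(p-1)(\kappa_p(\cL)-1)\le\gamma_1<\gamma .
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor lip}]
Flattening the graph turns $\partial_t-\cL$ into a divergence form operator in a half space. Its coefficients are real, bounded, uniformly elliptic, and independent of the transversal variable. For such operators Auscher, Egert and Nystr\"om \cite{AEN} proved that the caloric measure is in $A_\infty$. Consequently the Dirichlet problem with data in $L_{p_0}$ is solvable for some $p_0<\infty$, with the $L_{p_0}$ estimate of the nontangential maximal function. Both $p_0$ and the constant depend only on the dimension and the ellipticity.

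This estimate gives
$$
\Big|\int h\,d\omega^z\Big|\le N\rho(x)^{-(d+1)/p_0}\|h\|_{L_{p_0}}
$$
for continuous $h$ with compact support on $\bR\times\partial\cO$. By duality and interpolation with $L_1$, the measure $\omega^z$ has a density $k^z$ with
$$
\|k^z\|_{L_q}^q\le N\rho(x)^{-(d+1)(q-1)},\qquad 1<q\le p_0' .
$$
Each $I\in\mathcal I_r$ has surface measure at most $Nr^{d+1}$. H\"older's inequality gives
$$
\Sigma_q(z,r)\le N\big(r/\rho(x)\big)^{(d+1)(q-1)} .
$$
The reverse inequality holds too, because by \eqref{exit} a fixed amount of mass lies in at most $N(\rho(x)/r)^{d+1}$ boxes. So $\kappa_q(\cL)=0$ for $1<q\le p_0'$, and likewise $\kappa_q(\hL)=0$. This identifies the endpoints.

Let $p\ge p_0$ and $0\le\gamma=\Theta-d-p+2<1$. The weight $1$ is $p$-admissible with a constant depending only on $d,p,\nu_1,\nu_2,C_0$, by \cite{Seo1}. Hence $[\rho^\gamma]^\circ_{q,\cL}\le8^\gamma[1]_{q,\cL}\le N$ for some $q<p$. Step 2 of the previous proof bounds $[\rho^{(1-p')\gamma}]^\circ_{q^*,\hL}$ for some $q^*<p'$. Both bounds depend only on the parameters in the statement, and Theorem \ref{thm main} applies.
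\end{proof}

\begin{proof}[Proof of Corollary \ref{cor heat}]
Recall that $G_\Delta(x,y)=\int_{\bR}G(t,x,s,y)\,dt$. If $x\notin B(y)$, then (G4) and the mean value property of $G_\Delta(x,\cdot)$ in $B(y)$ give $G(z,z')\le N\rho(y)^{-2}G_\Delta(x,y)$. Therefore
$$
\int_{\bR}\big(\rho(y)^dG(z,z')\big)^qdt\le N\rho(y)^2\big(\rho(y)^{d-2}G_\Delta(x,y)\big)^q ,
$$
and so
\begin{equation}\label{ell to par}
[v]_{q,\Delta}\le N\langle v\rangle_q .
\end{equation}
This proves the sufficiency of the modified condition.

Conversely, let $w$ be $p$-admissible and $v=\bar w$. By Lemmas \ref{average} and \ref{open}, $\cT$ is bounded on $L_{q,v}$ for some $q<p$. Apply this to $1_{(0,n)\times B(y)}$, keep only the times $n/2<t<n$ on the left, divide by $n$, and let $n\to\infty$. We get
$$
\int_{\cO}\Big(\rho(y)^{-2}\int_{B(y)}G_\Delta(x,y')\,dy'\Big)^qv(x)\rho(x)^{-2}dx\le Nv(y)\rho(y)^{d-2}.
$$
By the mean value property, $\langle v\rangle_q<\infty$. The dual weight is treated in the same way.

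Simply connected planar domains satisfy \eqref{hardy} by \cite{Anc}. In such a domain, $G_\Delta(\phi_y(\xi),y)=\frac1{2\pi}\log(1/|\xi|)$. By Koebe's theorem, $\rho^{-2}dx\sim(1-|\xi|)^{-2}d\xi$ under $x=\phi_y(\xi)$. By the growth theorem and the Schwarz lemma, $\phi_y^{-1}(B(y))$ contains a disc $\{|\xi|<c\}$, with $c$ absolute, and lies in $\{|\xi|<1/4\}$. Outside this set $\log(1/|\xi|)\sim1-|\xi|$, and inside it $v\circ\phi_y\sim v(y)$. The last assertion follows by changing variables.
\end{proof}

\end{document}
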